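\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\XX}{{\mathcal X}}
\newcommand{\barOm}{\overline{\Omega}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}

\title{Strong formality of hyperplane arrangement complements}
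\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M(\A)$ be the complement of a complex hyperplane arrangement $\A$. Brieskorn showed that $M(\A)$ is formal, but it need not be strongly formal in the sense of Kohno-Pajitnov. We prove that strong formality fails as soon as $\A$ has a braid or monomial subarrangement of rank three, and that the failure is visible on an explicit finite abelian cover. This answers a question of Suciu on the icosidodecahedral arrangement. We deduce that an inductively free, simplicial or reflection arrangement has strongly formal complement if and only if the complement is a product of punctured lines. The proof computes the residues of a triple Massey product.

\noindent
{\bf MSC-class}: 32S22 (Primary) 52C35, 55P62, 55S30 (Secondary)
\end{abstract}

\section{Introduction}

Let $\A=\{H_1,\dots,H_n\}$ be a central hyperplane arrangement in $\C^\ell$ with complement $M(\A)$. Every character $\rho\colon\pi_1(M(\A))\to\C^\times$ defines a flat line bundle $E_\rho$. The smooth forms with values in all these bundles make up a commutative differential graded algebra (CDGA)
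\begin{equation}\label{eq:twisted}
\barOm^*(M(\A))=\bigoplus_\rho\Omega^*(M(\A),E_\rho).
\end{equation}
Following Kohno-Pajitnov \cite{KP}, a manifold is called \emph{strongly formal} if this algebra is formal. They showed that compact K\"ahler manifolds have this property, which extends the formality theorem of \cite{DGMS}.

The summand of (\ref{eq:twisted}) with $\rho=1$ is always formal, by Brieskorn \cite{Bri}. The whole algebra need not be. Narkawicz \cite{Nar} found a non-vanishing Massey product with twisted coefficients for the braid arrangement of rank three. Zuber \cite{Zub} showed that the Milnor fiber of the Ceva arrangement is not formal, and more such Milnor fibers are given in \cite{Suc1}. Recently Suciu \cite{Suc2} proved that strong formality implies the formality of all finite abelian covers. He also showed that it fails when a \emph{localization} of $\A$ is the braid arrangement of rank three, and he decided it for the arrangements of chordal graphs. In rank three the localization criterion applies only to the braid arrangement itself, and he left open the case of Yoshinaga's icosidodecahedral arrangement \cite[\S1.5]{Suc2}.

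Our first result shows that a subarrangement is enough, however the other hyperplanes are placed. For $m\geq2$, we say that $\A$ \emph{contains the monomial arrangement $\MM_m$} if there are linearly independent linear forms $x,y,z$ such that every linear factor of
\[
(x^m-y^m)(y^m-z^m)(z^m-x^m)
\]
defines a hyperplane of $\A$. Here $\MM_2$ is the braid arrangement of rank three and $\MM_3$ is the Ceva arrangement. Let $M_N(\A)$ be the cover of $M(\A)$ with deck group $H_1(M(\A),\Z/N)\cong(\Z/N)^n$.

\begin{theorem}\label{thm:main1}
Suppose that $\A$ contains $\MM_m$ for some $m\geq2$. Then $M(\A)$ is not strongly formal. More precisely, let $N\geq3$ be arbitrary if $m=2$, and let $N=m$ if $m\geq3$. Then $M_N(\A)$, and each of its connected finite covers, has a non-vanishing triple Massey product of classes of degree one. In particular, no finite index subgroup of $\pi_1(M_N(\A))$ is $1$-formal.
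\end{theorem}

Even for the braid arrangement this says more than Narkawicz's example, which involves an infinite group of characters, see \cite[\S1.5]{Suc2}.

\begin{corollary}\label{cor:ico}
The complement of the icosidodecahedral arrangement is not strongly formal.
\end{corollary}

For the classical families of arrangements there is no other obstruction. By a \emph{punctured line} we mean the complement of a finite, possibly empty, subset of $\C$.

\begin{theorem}\label{thm:main2}
Let $\A$ be an inductively free arrangement (for instance a supersolvable one), a complexified simplicial arrangement, or the reflection arrangement of a finite complex reflection group. The following are equivalent.
\begin{itemize}
\item[$(i)$] $M(\A)$ is strongly formal.
\item[$(ii)$] $\pi_1(M_N(\A))$ is $1$-formal for all $N$.
\item[$(iii)$] $\A$ does not contain $\MM_m$ for any $m\geq2$.
\item[$(iv)$] $M(\A)$ is isomorphic to a product of punctured lines.
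\end{itemize}
\end{theorem}

The Massey products come from the following statement, which does not involve arrangements.

\begin{proposition}\label{prop:massey}
Let $Y$ be a smooth connected complex variety, let $C_1,C_2$ be smooth connected projective curves, and let $(f,g)\colon Y\to C_1\times C_2$ be a dominant morphism. Let $u\in H^1(C_1,\C)$ and $v\in H^1(C_2,\C)$ be non-zero classes with $f^*u\cup g^*v=0$. Then the Massey product $\langle f^*u,g^*v,f^*u\rangle$ does not contain zero.
\end{proposition}

No information on $H^1(Y,\C)$ is needed here to control the indeterminacy. This is why the remaining hyperplanes play no role in Theorem \ref{thm:main1}. The idea that a cup product killed by boundary divisors can produce a Massey product is familiar from Morgan's Gysin model \cite{Mor}, for example in Bezrukavnikov's work on configuration spaces of curves \cite{Bez}.

We do not obtain a criterion for all arrangements. Some hypothesis is needed in Theorem \ref{thm:main2}, since generic arrangements have strongly formal complements \cite{Suc2}. Two natural questions remain.

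\begin{question}
Is Theorem \ref{thm:main2} true for every free arrangement?
\end{question}

\begin{question}
Does the intersection lattice of $\A$ decide whether $M(\A)$ is strongly formal?
\end{question}

Section \ref{sec:notation} collects what we need on Massey products and on arrangements whose complements are products. Proposition \ref{prop:massey} is proved in Section \ref{sec:prop}, Theorem \ref{thm:main1} and its corollary in Section \ref{sec:thm1}, and Theorem \ref{thm:main2} in Section \ref{sec:thm2}.

\section{Notations and Preliminaries}\label{sec:notation}

Forms and cohomology groups have complex coefficients throughout.

\subsection{Massey products and strong formality}

Let $\alpha,\beta$ be closed elements of degree one in a CDGA, with $\alpha\wedge\beta$ exact. The Massey product $\langle[\alpha],[\beta],[\alpha]\rangle$ is the set of classes
\[
[\gamma_1\wedge\alpha+\alpha\wedge\gamma_2],\qquad d\gamma_1=\alpha\wedge\beta,\quad d\gamma_2=\beta\wedge\alpha.
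\]
It depends only on $[\alpha]$ and $[\beta]$, and we say that it \emph{vanishes} if it contains zero. Putting $\gamma=\frac12(\gamma_1-\gamma_2)$, the above class is $2[\gamma\wedge\alpha]$. So the product vanishes if and only if there is an element $\gamma$ such that
\begin{equation}\label{eq:vanish}
d\gamma=\alpha\wedge\beta\quad\text{and}\quad\gamma\wedge\alpha\text{ is exact}.
\end{equation}
Massey products vanish in a formal CDGA \cite{DGMS}. A formal manifold has $1$-formal fundamental group, and the latter condition already forces the triple Massey products of classes of degree one to vanish.

\begin{theorem}[{Suciu \cite[\S1.4]{Suc2}}]\label{thm:cover}
If $M(\A)$ is strongly formal, then every connected finite abelian cover of $M(\A)$ is formal.
\end{theorem}

The next lemma is elementary. For pencils of lines it appears in \cite{Suc2}.

\begin{lemma}\label{lem:curves}
A product of punctured lines is strongly formal.
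\end{lemma}

\begin{proof}
Let $C$ be a punctured line. The cohomology of $\barOm^*(C)$ is $\C$ in degree zero and is zero in degree two. Since $C$ is Stein, for each $\rho$ we can choose a space $V_\rho$ of holomorphic $E_\rho$-valued $1$-forms which maps isomorphically onto $H^1(C,E_\rho)$. The product of two holomorphic $1$-forms on a curve is zero. Hence $\C\oplus\bigoplus_\rho V_\rho$ is a subalgebra with zero differential, and its inclusion is a quasi-isomorphism.

A character of $\pi_1(C_1\times\dots\times C_r)$ is a tuple of characters of the factors. By the K\"unneth formula, $\bigotimes_i\barOm^*(C_i)\to\barOm^*(C_1\times\dots\times C_r)$ is a quasi-isomorphism, and the lemma follows.
\end{proof}

\subsection{Tree-like arrangements}

Fix a defining linear form $\lambda_H$ for each $H\in\A$. An \emph{edge} is an intersection of hyperplanes of $\A$, and $\A_X$ is the set of hyperplanes containing the edge $X$. We call $X$ a \emph{multiple edge} if it has codimension two and $|\A_X|\geq3$. Let $\Gamma(\A)$ be the bipartite graph whose vertices are the hyperplanes and the multiple edges, with $H$ joined to $X$ when $X\subset H$. Set
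\[
R(\A)=\Big\{r\in\C^{\A}\ \Big|\ \sum_{H}r_H\lambda_H=0\Big\}.
\]
For a multiple edge $X$, the subspace $R(\A_X)\subset R(\A)$ has dimension $|\A_X|-2$.

\begin{definition}
The arrangement $\A$ is \emph{tree-like} if $\Gamma(\A)$ is a forest and $R(\A)=\sum_XR(\A_X)$, where $X$ runs over the multiple edges.
\end{definition}

Such arrangements are built from pencils by products and parallel connections, so the following lemma is a case of a construction of Eschenbrenner-Falk \cite{EF}. We include the short proof.

\begin{lemma}\label{lem:tree}
If $\A$ is tree-like, then $M(\A)$ is isomorphic to a product of punctured lines.
\end{lemma}

\begin{proof}
Let $c$ be the number of components of $\Gamma(\A)$, and let $k$ be the number of multiple edges. In each component choose a hyperplane as the root. Then each multiple edge $X$ has a parent $P(X)\in\A_X$, and the other members of $\A_X$ are its children. Choose one child $Q(X)$. Up to scalars, the forms of the children of $X$ are
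\begin{equation}\label{eq:children}
\lambda_{Q(X)}-s\lambda_{P(X)},\qquad s\in S_X,
\end{equation}
for a finite set $S_X\subset\C$. Hence the $c+k$ forms attached to the roots and to the hyperplanes $Q(X)$ span all the forms $\lambda_H$.

Every hyperplane other than a root is the child of exactly one multiple edge, so $n=c+\sum_X(|\A_X|-1)$. Therefore
\[
\rank\A=n-\dim R(\A)\geq n-\sum_X(|\A_X|-2)=c+k,
\]
and these $c+k$ forms are independent. Complete them to a coordinate system on $\C^\ell$. The added coordinates, the forms of the roots and the functions $\lambda_{Q(X)}/\lambda_{P(X)}$ define a morphism
\[
M(\A)\longrightarrow\C^{\ell-c-k}\times(\C^\times)^c\times\prod_X(\C\smallsetminus S_X).
\]
It is an isomorphism: by (\ref{eq:children}), the inverse is obtained by computing the values of the forms one after another, starting from the roots.
\end{proof}

\section{Proof of Proposition \ref{prop:massey}}\label{sec:prop}

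Put $S=C_1\times C_2$. Let $\alpha$ and $\beta$ be closed $1$-forms on $S$ representing $\pr_1^*u$ and $\pr_2^*v$. We use the same letters for their pull-backs. Suppose that the Massey product vanishes, so that (\ref{eq:vanish}) has a solution $\gamma$ on $Y$. We reach a contradiction in two steps.

\medskip

\noindent Step 1: We show that (\ref{eq:vanish}) has a solution on a dense Zariski open subset of $S$.

Take a closed point of the generic fiber of $Y\to S$. Its closure in $Y$ is a surface which is dominant and generically finite over $S$. Thus there are a dense Zariski open set $W\subset S$ and a locally closed surface $V\subset Y$ such that $V\to W$ is a finite unramified cover, say of degree $e$. Summation over the sheets gives a map $\tr\colon\Omega^*(V)\to\Omega^*(W)$ which commutes with $d$ and is $\Omega^*(W)$-linear. Put $\gamma_0=\frac1e\tr(\gamma|_V)$. Then $d\gamma_0=\alpha\wedge\beta$ on $W$, and
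\[
\gamma_0\wedge\alpha=\tfrac1e\tr\big((\gamma\wedge\alpha)|_V\big)
\]
is exact. After shrinking $W$, we may assume that $D=S\smallsetminus W$ is a curve.

\medskip

\noindent Step 2: We take residues along $D$.

Let $S'$ be the complement in $S$ of the singular points of $D$, and let $D_1,\dots,D_k$ be the connected components of the smooth curve $D\cap S'$. Since only finitely many points were removed, $H^2(S)\cong H^2(S')$. The Thom isomorphism
\begin{equation}\label{eq:thom}
H^j(S',W)\cong\bigoplus_{i=1}^kH^{j-2}(D_i)
\end{equation}
is $H^*(S')$-linear. Its left-hand side is the cohomology of the complex of pairs $(\omega,\theta)\in\Omega^j(S')\oplus\Omega^{j-1}(W)$ with differential $d(\omega,\theta)=(d\omega,\ \omega|_W-d\theta)$.

The pair $(\alpha\wedge\beta,\gamma_0)$ is a cocycle. Let $\xi\in H^2(S',W)$ be its class, and let $(c_1,\dots,c_k)\in\C^k$ correspond to $\xi$ under (\ref{eq:thom}). Mapping $\xi$ to $H^2(S')\cong H^2(S)$, we get
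\begin{equation}\label{eq:gysin}
u\times v=\sum_{i=1}^kc_i\,[\overline{D_i}].
\end{equation}
The class $\xi\cup[\alpha]$ is represented by $(\alpha\wedge\beta\wedge\alpha,\ \gamma_0\wedge\alpha)=(0,\gamma_0\wedge\alpha)$. This pair is a coboundary, because $\gamma_0\wedge\alpha$ is exact on $W$. By the linearity of (\ref{eq:thom}),
\[
c_i\cdot[\alpha]|_{D_i}=0\quad\text{in }H^1(D_i)\qquad(1\leq i\leq k).
\]

Assume that $D_i$ is not contained in a fiber of $\pr_1$. The normalization $\widetilde{D_i}$ of $\overline{D_i}$ is then finite and surjective over $C_1$, so $H^1(C_1)\to H^1(\widetilde{D_i})$ is injective. The restriction $H^1(\widetilde{D_i})\to H^1(D_i)$ is injective as well. Hence $[\alpha]|_{D_i}\neq0$ and $c_i=0$.

So only fibers of $\pr_1$ contribute to the right-hand side of (\ref{eq:gysin}), which therefore lies in the K\"unneth component $H^2(C_1)\otimes H^0(C_2)$. The left-hand side is a non-zero element of $H^1(C_1)\otimes H^1(C_2)$. This contradiction proves the proposition. \qed

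\section{Proof of Theorem \ref{thm:main1}}\label{sec:thm1}

For $N\geq3$, consider the Fermat curve
\[
F=\{[w_0:w_1:w_2]\in\PP^2\mid w_0^N+w_1^N+w_2^N=0\}
\]
with the diagonal action of $G=\mu_N^3/\mu_N$. Denote by $\Delta_\sigma\subset F\times F$ the graph of $\sigma\in G$, and set
\[
Z=(F\times F)\smallsetminus\bigcup_{\sigma\in G}\Delta_\sigma.
\]

\begin{lemma}\label{lem:fermat}
There are non-zero classes $u,v\in H^1(F)$ such that $u\times v$ restricts to zero in $H^2(Z)$.
\end{lemma}

\begin{proof}
The curve $F$ has positive genus and $F/G\cong\PP^1$, so some character $\chi\neq1$ of $G$ occurs in $H^1(F)$. The group $G$ acts freely on $F^\circ=F\cap\{w_0w_1w_2\neq0\}$, and the quotient is $\PP^1$ minus three points. A non-trivial rank one local system on this quotient has one-dimensional $H^1$. Since $H^1(F)$ injects into $H^1(F^\circ)$, the $\chi$-eigenspace of $H^1(F)$ is a line. Thus the operator
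\[
\sum_{\sigma\in G}\chi(\sigma)^{-1}\sigma^*
\]
has rank one on $H^1(F)$ and is zero on $H^0(F)$ and $H^2(F)$.

By the K\"unneth formula and Poincar\'e duality, the action of correspondences gives an isomorphism $H^2(F\times F)\cong\bigoplus_{j=0}^2\End H^j(F)$. It sends $[\Delta_\sigma]$ to $\sigma^*$, and it matches the non-zero decomposable tensors in $H^1(F)\otimes H^1(F)$ with the rank one endomorphisms of $H^1(F)$. Hence
\[
\sum_{\sigma\in G}\chi(\sigma)^{-1}[\Delta_\sigma]=u\times v
\]
for some non-zero $u,v\in H^1(F)$. Each $[\Delta_\sigma]$ restricts to zero on $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
The cover $M_N(\A)$ is the smooth connected variety
\[
\{(p,s_1,\dots,s_n)\in M(\A)\times(\C^\times)^n\mid s_i^N=\lambda_{H_i}(p)\text{ for all }i\}.
\]
On it, every product of defining forms of hyperplanes of $\A$ has a nowhere vanishing regular $N$-th root.

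If $m=2$, we choose the independent forms $x,y,z$ so that the braid subarrangement is given by $xyz(x-y)(y-z)(z-x)$, and we put $(T_0,T_1,T_2)=(x,y,z)$. If $m\geq3$, then $N=m$, and we put $(T_0,T_1,T_2)=(x^m,y^m,z^m)$. In both cases there are regular functions $a_j,b_j$ on $M_N(\A)$, for $j\in\Z/3$, such that
\[
a_j^N=T_j,\qquad b_j^N=T_{j+1}-T_{j+2}.
\]
(For $m\geq3$ one takes $(a_0,a_1,a_2)=(x,y,z)$.) The functions $b_j$ vanish nowhere. So the values of $T_0,T_1,T_2$ are distinct at every point, and the $a_j$ have no common zero. The identities
\[
\sum_j(T_{j+1}-T_{j+2})=0,\qquad\sum_jT_j(T_{j+1}-T_{j+2})=0
\]
are the two well-known pencils of the monomial arrangements, see \cite{FY}. They show that
\[
f=[b_0:b_1:b_2],\qquad g=[a_0b_0:a_1b_1:a_2b_2]
\]
are morphisms from $M_N(\A)$ to $F$.

Dividing the coordinates of $g$ by those of $f$ and taking $N$-th powers, we recover $[T_0:T_1:T_2]$. The latter map has dense image in $\PP^2$, so $(f,g)$ is dominant. Moreover, if $g=\sigma f$ at some point, with $\sigma\in G$, then $T_0=T_1=T_2$ there, which is impossible. Hence $(f,g)$ takes its values in $Z$.

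Now let $Y$ be $M_N(\A)$ or a connected finite cover of it. By the Riemann existence theorem, $Y$ is a smooth variety, and it has a dominant morphism $(f,g)\colon Y\to Z\subset F\times F$. For the classes of Lemma \ref{lem:fermat} we have $f^*u\cup g^*v=0$. By Proposition \ref{prop:massey}, the product $\langle f^*u,g^*v,f^*u\rangle$ does not vanish. So $\pi_1(Y)$ is not $1$-formal. In particular $M_N(\A)$ is not formal, and Theorem \ref{thm:cover} shows that $M(\A)$ is not strongly formal.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ico}]
Place an icosidodecahedron with its center at the origin of $\R^3$. The arrangement of \cite{Yos} consists of the six planes spanned by its sides and the ten planes spanned by the diagonals of its pentagonal faces. Take four vertices of one pentagonal face. They define four points of $\PP^2$, no three of them collinear, and any two of them span a plane of the arrangement. These six planes form a braid arrangement, so Theorem \ref{thm:main1} applies.
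\end{proof}

\section{Proof of Theorem \ref{thm:main2}}\label{sec:thm2}

We first recall two facts on free arrangements from \cite[Propositions 4.26, 4.29 and Theorem 4.46]{OT}.
\begin{itemize}
\item[(F1)] If $\A$ is free, then the exponent $0$ occurs $\ell-\rank\A$ times. The multiplicity of the exponent $1$ is the number of non-empty irreducible factors of $\A$.
\item[(F2)] Suppose that $\A$ and $\A'=\A\smallsetminus\{H\}$ are both free, and let $\A''$ be the restriction of $\A$ to $H$. Then $d=|\A'|-|\A''|$ is an exponent of $\A'$. The exponents of $\A$ are obtained from those of $\A'$ by replacing one copy of $d$ with $d+1$.
\end{itemize}

\begin{lemma}\label{lem:free}
Suppose that $\A$ and $\A'=\A\smallsetminus\{H\}$ are free and that $\A'$ is tree-like. Then $\A$ is tree-like or contains $\MM_2$.
\end{lemma}

\begin{proof}
Let $\XX$ be the set of codimension two edges of $\A'$ contained in $H$. The number in (F2) is $d=\sum_{X\in\XX}(|\A'_X|-1)$.

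\medskip

\noindent Case 1: $\XX=\emptyset$. Then $d=0$, so $\rank\A=\rank\A'+1$ by (F1) and (F2). Thus $R(\A)=R(\A')$, and $\Gamma(\A)$ is $\Gamma(\A')$ together with an isolated vertex. So $\A$ is tree-like.

\medskip

\noindent Case 2: $\XX=\{X\}$. The form $\lambda_H$ is a combination of the forms of $\A'_X$, so $R(\A)=R(\A')+R(\A_X)$. It remains to see that $\Gamma(\A)$ is a forest. If $|\A'_X|\geq3$, it is obtained from $\Gamma(\A')$ by adding a leaf.

Otherwise $\A'_X=\{K_1,K_2\}$ and $d=1$. By (F1) and (F2), $\A$ has fewer non-empty irreducible factors than $\A'$. If $K_1$ and $K_2$ belonged to the same factor of $\A'$, we could add $H$ to that factor, and the number of factors would not drop. So they belong to different factors, and hence to different components of $\Gamma(\A')$. The new vertex $X$ is joined to $K_1$, $K_2$ and the new leaf $H$, and no cycle is created.

\medskip

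\noindent Case 3: $\XX$ contains two edges $X_1\neq X_2$. Since $X_1+X_2=H$, the sets $\A'_{X_1}$ and $\A'_{X_2}$ are disjoint. Choose distinct $K_1,K_2\in\A'_{X_1}$ and distinct $K_3,K_4\in\A'_{X_2}$. As $H$ is none of the $K_i$, their forms $\lambda_i$ can be scaled so that
\[
\lambda_H=\lambda_1+\lambda_2=-\lambda_3-\lambda_4.
\]
These forms span a space of dimension three. The equation $\lambda_1+\lambda_2+\lambda_3+\lambda_4=0$ is an element $r\in R(\A')$ with support $\{K_1,\dots,K_4\}$. Write $r=\sum_Xr_X$ with $r_X\in R(\A'_X)$, where $X$ runs over the multiple edges of $\A'$.

Let $\Phi\subset\Gamma(\A')$ be the forest obtained by joining each $X$ with $r_X\neq0$ to the hyperplanes in the support of $r_X$. Each such $X$ has degree at least three in $\Phi$. So a component of $\Phi$ containing $k$ multiple edges has at least $k+2$ leaves. A leaf lies in the support of exactly one $r_X$, hence in the support of $r$. Thus $\Phi$ has at most four leaves, and it is connected with $k\leq2$. The case $k=1$ is impossible, because $\lambda_1,\dots,\lambda_4$ have rank three.

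Therefore $k=2$, and the two supports are triples with one common hyperplane $K$, the other four members being $K_1,\dots,K_4$. The triples are not $\{K,K_1,K_2\}$ and $\{K,K_3,K_4\}$, since $\A'_{X_1}\cap\A'_{X_2}=\emptyset$. Exchanging $K_3$ and $K_4$ if necessary, they are $\{K,K_2,K_3\}$ and $\{K,K_1,K_4\}$. Then $K$ is defined by $\lambda_2+\lambda_3$. So $\A$ contains the hyperplanes defined by
\[
\lambda_1,\quad\lambda_2,\quad\lambda_3,\quad\lambda_1+\lambda_2,\quad\lambda_2+\lambda_3,\quad\lambda_1+\lambda_2+\lambda_3,
\]
which form the braid arrangement of rank three.
\end{proof}

Recall that an essential central arrangement in $\R^\ell$ is \emph{simplicial} if all its chambers are simplicial cones.

\begin{lemma}\label{lem:simplicial}
A simplicial arrangement $\A$ is tree-like or contains $\MM_2$.
\end{lemma}

\begin{proof}
Assume that $\A$ does not contain $\MM_2$. We first show that $\Gamma(\A)$ is a forest. Let $X$ be an edge of codimension three, and let $\B$ be the arrangement induced by $\A_X$ in $\R^\ell/X$. It is simplicial, and we view it as an arrangement of lines in $\PP^2_\R$ or of great circles on $S^2$. By the Sylvester-Gallai theorem, some point $o$ lies on exactly two lines $L_1,L_2$ of $\B$. On $S^2$, the four triangles around $o$ have further vertices $p,q,p',q'$ in cyclic order, with $p,p'\in L_1$ and $q,q'\in L_2$. None of them is $\pm o$.

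If $p'\neq-p$ and $q'\neq-q$, these vertices give four points of $\PP^2_\R$, no three collinear, and the six lines joining them belong to $\B$. This is a copy of $\MM_2$, which is excluded. So, say, $p'=-p$. Then $o$ and $p$ are the only intersection points on the projective line $L_1$, and every line other than $L_2$ passes through $p$. Thus $\B$ has at most one multiple edge.

Two multiple edges of $\A$ on a common hyperplane would meet in an edge of codimension three. Hence each hyperplane contains at most one multiple edge, and $\Gamma(\A)$ is a forest.

Next, let $Q=\C^\A/\sum_XR(\A_X)$, the sum being over the multiple edges. For a chamber $C$, let $Q_C\subset Q$ be the span of the basis vectors attached to its $\ell$ walls. Let $C'$ be adjacent to $C$ along the wall $H$, and let $H'\neq H$ be a wall of $C'$. Since $C'$ is simplicial, $H\cap H'$ is spanned by a codimension two face common to $C$ and $C'$. So $H\cap H'=H\cap H''$ for a wall $H''\neq H$ of $C$. Either $H'=H''$, or this intersection is a multiple edge. In both cases the basis vector of $H'$ lies in $Q_C$.

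It follows that $Q_C$ does not depend on $C$. Every hyperplane is a wall of some chamber, so $Q=Q_C$ and $\dim Q\leq\ell=\dim\C^\A/R(\A)$. Therefore $R(\A)=\sum_XR(\A_X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
For any arrangement, $(i)\Rightarrow(ii)$ holds by Theorem \ref{thm:cover}, $(ii)\Rightarrow(iii)$ by Theorem \ref{thm:main1}, and $(iv)\Rightarrow(i)$ by Lemma \ref{lem:curves}. In view of Lemma \ref{lem:tree}, it suffices to show that $(iii)$ forces $\A$ to be tree-like.

An inductively free arrangement is reached from the empty one by adding one hyperplane at a time, all the intermediate arrangements being free. So in this case the claim follows from Lemma \ref{lem:free} by induction. Supersolvable arrangements are inductively free by \cite[Theorem 4.58]{OT}. The simplicial case is Lemma \ref{lem:simplicial}.

Finally let $\A$ be the arrangement of a finite complex reflection group $W$. By Hoge-R\"ohrle \cite[Theorem 1.1]{HR}, $\A$ is inductively free unless $W$ has an irreducible factor $G(m,m,k)$ with $m,k\geq3$, or one of
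\[
G_{24},\quad G_{27},\quad G_{29},\quad G_{31},\quad G_{33},\quad G_{34}.
\]
The arrangement of $G(m,m,k)$ contains $\MM_m$. Each of the six exceptional groups has a reflection subgroup of type $A_3$, see the tables in \cite{Tay}, so its arrangement contains $\MM_2$. Hence $(iii)$ implies that $\A$ is inductively free, and we are back in the first case.
\end{proof}

\begin{remark}
For a reflection arrangement, the conditions of Theorem \ref{thm:main2} hold exactly when all irreducible factors of $W$ have rank at most two. Such arrangements are clearly tree-like. Conversely, if $W$ is irreducible and $\A$ is tree-like, then $\Gamma(\A)$ is a tree, and $W$ fixes one of its vertices. This gives an invariant subspace of codimension one or two, so $\ell\leq2$.
\end{remark}

\end{document}
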